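\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\data}{\operatorname{data}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[A short proof of the H\"older interpolative gap bound]{A short proof of the H\"older interpolative gap bound for degenerate parabolic double phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Oh: a $\gamma$-H\"older continuous weak solution to a degenerate parabolic double phase equation with an $\alpha$-H\"older continuous coefficient has a higher integrable gradient if $q\leq p+\alpha/(1-\gamma)$ and $q<p+1$. The equation enters through a single Caccioppoli inequality. No phase distinction, gluing lemma or parabolic Sobolev-Poincar\'e inequality is used, and one density estimate replaces the reverse H\"older inequalities. The proof also shows that neither the restriction $q<p+1$ nor the H\"older continuity of the solution in time is needed.
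\end{abstract}
\maketitle

\section{\bf Introduction}\label{sec1}

This paper concerns the gradient integrability of solutions to
\begin{equation}\label{eq:main}
u_t-\operatorname{div}\cA(z,Du)=0\qquad\text{in }\ \Omega_T:=\Omega\times(0,T).
\end{equation}
Here $\Omega$ is a bounded open subset of $\mr^n$, $n\geq2$, and the Carath\'eodory map $\cA:\Omega_T\times\mr^n\to\mr^n$ has double phase growth, that is,
\begin{equation}\label{eq:structure}
\cA(z,\xi)\cdot\xi\geq\nu\big(|\xi|^p+a(z)|\xi|^q\big),\qquad
|\cA(z,\xi)|\leq L\big(|\xi|^{p-1}+a(z)|\xi|^{q-1}\big)
\end{equation}
with $0<\nu\leq L$, $2\leq p<q<\infty$ and $a\geq0$. The model case is $\cA(z,\xi)=|\xi|^{p-2}\xi+a(z)|\xi|^{q-2}\xi$.

In the elliptic theory, which goes back to Zhikov \cite{Zhikov}, the admissible gap $q-p$ depends both on the H\"older exponent $\alpha$ of $a$ and on what is known about the solution in advance. Colombo-Mingione \cite{CM1,CM2} and Baroni-Colombo-Mingione \cite{BCM} obtained gradient regularity for $q/p\leq1+\alpha/n$ in general, for $q\leq p+\alpha$ when $u$ is bounded, and for $q<p+\alpha/(1-\gamma)$ when $u\in C^{0,\gamma}$.

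For parabolic problems, gradient higher integrability is due to Giaquinta-Struwe \cite{GS} for quadratic growth and to Kinnunen-Lewis \cite{KL} for $p$-growth. Kim-Kinnunen-Moring \cite{KKM} proved it for \eqref{eq:main} when $q\leq p+\frac{2\alpha}{n+2}$. Bounded solutions with $q\leq p+\alpha$ were treated by Kim-Oh \cite{KO} and Chlebicka-Garain-Kim \cite{CGK}; see Kim-Oh-Sen \cite{KOS} for Orlicz phases. Sen-Siltakoski \cite{SS} considered solutions in $C^{\gamma,\gamma/q}$ with $(q-p)(q-2\gamma)\leq q\alpha$, under different hypotheses on $a$. Finally, Oh \cite{Oh} reached the elliptic threshold $q\leq p+\alpha/(1-\gamma)$ for solutions in $C^{\gamma,\gamma/2}$, provided that $q<p+1$.

These double phase papers work with two intrinsic geometries, one for each phase, and prove a reverse H\"older inequality in each. H\"ast\"o-Ok \cite{HO} simplified this scheme by showing that one family of cylinders is enough. They assume an (A1) condition, which they verify in our setting for $q\leq p+\frac{2\alpha}{n+2}$. Their proof still passes through a Sobolev-Poincar\'e inequality on cylinders, which requires $q<p+2\min\{p/n,1\}$, and through a reverse H\"older inequality. Our aim is to prove the theorem of \cite{Oh} without these steps.

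We use the same notion of solution as \cite{Oh}.

\begin{definition}\label{def:solution}
A weak solution to \eqref{eq:main} is a function $u\in C(0,T;L^2(\Omega))\cap L^q(0,T;W^{1,q}(\Omega))$ such that
$$
\int_{\Omega_T}\big[-u\varphi_t+\cA(z,Du)\cdot D\varphi\big]\,dz=0\qquad\text{for all }\varphi\in C_0^\infty(\Omega_T).
$$
\end{definition}

Our standing assumptions are that $a$ is bounded and that, for some $\alpha\in(0,1]$, $\gamma\in[0,1)$ and $[a]_\alpha,M>0$,
\begin{equation}\label{eq:assumption}
\left\{\begin{aligned}
&|a(x_1,t_1)-a(x_2,t_2)|\leq[a]_\alpha\max\big\{|x_1-x_2|^\alpha,|t_1-t_2|^{\alpha/2}\big\},\\
&|u(x_1,t)-u(x_2,t)|\leq M|x_1-x_2|^\gamma,\\
&q\leq p+\frac{\alpha}{1-\gamma}
\end{aligned}\right.
\end{equation}
for all $x_1,x_2\in\Omega$ and $t,t_1,t_2\in(0,T)$. We write $H(z,s):=s^p+a(z)s^q$, $Q_r(z_0):=B_r(x_0)\times(t_0-r^2,t_0+r^2)$ for $z_0=(x_0,t_0)$, and
$$
\data:=(n,p,q,\alpha,\gamma,\nu,L,\diam(\Omega),[a]_\alpha,M).
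$$

\begin{theorem}\label{thm:main}
Let $u$ be a weak solution to \eqref{eq:main}, and suppose that \eqref{eq:structure} and \eqref{eq:assumption} hold. There are $\varepsilon_0=\varepsilon_0(\data)>0$ and $c=c(\data,\|a\|_{L^\infty(\Omega_T)})>1$ such that
$$
\fint_{Q_r(z_0)}H(z,|Du|)^{1+\varepsilon}\,dz\leq c\left(\fint_{Q_{2r}(z_0)}H(z,|Du|)\,dz\right)^{1+\frac{\varepsilon q}{2}}+c
$$
whenever $Q_{2r}(z_0)\subset\Omega_T$ and $0<\varepsilon<\varepsilon_0$.
\end{theorem}

\begin{remark}
The choice $M=\|u\|_{C^{\gamma,\gamma/2}(\Omega_T)}$ gives \cite[Theorem 1.2]{Oh}, with the same estimate and the same dependence of the constants. We do not assume that $u$ is H\"older continuous in time, nor that $q<p+1$. Whether the latter condition can be dropped was left open in \cite[Remark 1.4]{Oh}. The theorem also holds in the natural energy class, see Remark \ref{rem:natural}.
\end{remark}

The proof rests on two observations. The first is that only the \emph{spatial} oscillation of $u$ matters. We subtract a time-dependent weighted mean in the Caccioppoli inequality and keep spatial means throughout, so means at different times are never compared. This removes the gluing lemma and the parabolic Poincar\'e inequalities, which are the source of the condition $q<p+1$. The second is that it suffices to show that $H(z,|Du|)>\delta\Lambda$ on a fixed portion of each stopping cylinder of level $\Lambda$. This follows from the Caccioppoli inequality and Rellich's theorem on time slices. The resulting Lemma \ref{lem:density} takes the place of Sections 4 and 5 of \cite{Oh}. In the last step we let the radius depend on the level, so that no iteration lemma is needed.

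Several ingredients are borrowed, although we prove them here. The weighted means are those of Giaquinta-Struwe \cite{GS}; see also \cite{KL} and \cite[Lemma 6.2]{Nguyen}. The intrinsic stopping time argument is that of Kinnunen-Lewis \cite{KL}, with the single family of cylinders of H\"ast\"o-Ok \cite{HO}. The bound $\lambda\leq c\rho^{\gamma-1}$ in the proof of Lemma \ref{lem:compare} is a version of \cite[Lemma 3.1]{Oh}, which has precursors in \cite{KO,CGK,SS}. The passage from a density estimate to higher integrability follows the treatment of $A_\infty$ weights by Coifman-Fefferman \cite{CF}, itself modeled on Gehring \cite{Gehring}. The level-dependent radius is a variant of the familiar weighting by the distance to the boundary in local forms of Gehring's lemma.

Section \ref{sec2} contains the Caccioppoli inequality, Section \ref{sec3} the stopping time argument and Section \ref{sec4} the density estimate. Theorem \ref{thm:main} is proved in Section \ref{sec5}.

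\section{\bf Preliminaries}\label{sec2}

From now on $u$ is as in Theorem \ref{thm:main} and
$$
f(z):=H(z,|Du(z)|).
$$
Unless stated otherwise, $c\geq1$ denotes a constant depending only on $\data$. The gap bound is used only in the following form: if $0<\rho\leq\diam(\Omega)$ and $0\leq s\leq A\rho^{\gamma-1}$, then
\begin{equation}\label{eq:gap}
\rho^\alpha s^q\leq A^{q-p}\rho^{\alpha-(1-\gamma)(q-p)}s^p\leq cA^{q-p}s^p.
\end{equation}

The first lemma records the inequalities of Poincar\'e and Ehrling on a ball. We write $v_B$ for the mean of $v$ over $B$.

\begin{lemma}\label{lem:slice}
Let $h(s)$ be a linear combination of $s^2$, $s^p$ and $s^q$ with non-negative coefficients. Let $B\subset\mr^n$ be a ball of radius $\rho$, let $v\in W^{1,1}(B)$ with $h(|Dv|)\in L^1(B)$, and put $V:=|v-v_B|/\rho$. Then, for every $\mu>0$,
\begin{align}
\fint_Bh(V)\,dx&\leq c\fint_Bh(|Dv|)\,dx,\label{eq:poincare}\\
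\fint_Bh(V)\,dx&\leq\mu\fint_Bh(|Dv|)\,dx+c_\mu\,h\left(\fint_BV\,dx\right),\label{eq:ehrling}
\end{align}
where $c=c(n,p,q)$ and $c_\mu=c_\mu(n,p,q,\mu)$.
\end{lemma}

\begin{proof}
By linearity in $h$ and scaling, we may assume that $h(s)=s^d$ with $d\in\{2,p,q\}$ and that $B$ is the unit ball. Then \eqref{eq:poincare} is the usual Poincar\'e inequality. If \eqref{eq:ehrling} failed for every $c_\mu$, there would be functions $v_j$ with $\fint_B|v_j|^d\,dx=1$, $\fint_B|Dv_j|^d\,dx\leq1/\mu$ and $v_j\to0$ in $L^1(B)$. This contradicts the compactness of the embedding $W^{1,d}(B)\subset L^d(B)$.
\end{proof}

Given a center $w=(y,\tau)$ and a number $\vartheta>0$, we write $B_\rho:=B_\rho(y)$ and
\begin{equation}\label{eq:cylinders}
J_\rho:=(\tau-\vartheta\rho^2,\tau+\vartheta\rho^2),\qquad G_\rho:=B_\rho\times J_\rho.
\end{equation}
The spatial oscillation of $u$ is measured by
$$
U_\rho(x,t):=\frac{|u(x,t)-u(\cdot,t)_{B_\rho}|}{\rho}.
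$$
The next lemma is the only place where the equation is used.

\begin{lemma}\label{lem:caccioppoli}
Suppose that $G_{2\rho}\Subset\Omega_T$ and that $a\leq b+12[a]_\alpha\rho^\alpha$ in $G_{2\rho}$ for some number $b\geq0$. Put $h(s):=\vartheta^{-1}s^2+s^p+bs^q$. Then
$$
\frac1\vartheta\sup_{t\in J_\rho}\fint_{B_\rho}U_\rho^2\,dx+\fint_{G_\rho}f\,dz\leq c\fint_{G_{2\rho}}h(U_{2\rho})\,dz
$$
with $c=c(\data)$.
\end{lemma}

\begin{proof}
Take $\eta\in C_0^\infty(B_{2\rho})$ with $0\leq\eta\leq1$, $\eta=1$ on $B_\rho$ and $|D\eta|\leq2/\rho$. Unmarked integrals in this proof are over $B_{2\rho}$. We abbreviate $\cA=\cA(z,Du)$ and set
$$
m(t):=\frac{\int u\eta^q\,dx}{\int\eta^q\,dx},\qquad v:=u-m(t),\qquad Y(t):=\int v^2\eta^q\,dx.
$$
Let a subscript $\sigma$ denote standard mollification in $x$ at a small scale $\sigma$, and let $v^\sigma$ be $u_\sigma$ minus its own weighted mean. The equation gives $\partial_tu_\sigma=\operatorname{div}\cA_\sigma$ in $G_{2\rho}$, so $u_\sigma$ is absolutely continuous in $t$. Since $\int v^\sigma\eta^q\,dx=0$, the time derivative of the mean drops out, and
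\begin{equation}\label{eq:mollified}
\frac{d}{dt}\int(v^\sigma)^2\eta^q\,dx=2\int v^\sigma\eta^q\,\partial_tu_\sigma\,dx=-2\int\cA_\sigma\cdot D(v^\sigma\eta^q)\,dx.
\end{equation}
As $\cA\in L^{q/(q-1)}(\Omega_T)$ and $u,Du\in L^q(\Omega_T)$, the right-hand side converges in $L^1(J_{2\rho})$ when $\sigma\to0$. Hence $Y$ is absolutely continuous and $Y'=-2\int\cA\cdot D(v\eta^q)\,dx$. By \eqref{eq:structure} and Young's inequality, noting that $\eta^{(q-1)p/(p-1)}\leq\eta^q$, we get
\begin{align*}
Y'+2\nu\int f\eta^q\,dx&\leq4qL\int\big(|Du|^{p-1}+a|Du|^{q-1}\big)\eta^{q-1}\frac{|v|}{\rho}\,dx\\
&\leq\nu\int f\eta^q\,dx+c\int H\Big(z,\frac{|v|}{\rho}\Big)\,dx.
\end{align*}
In $G_{2\rho}$ we have $|v|/\rho\leq4M\rho^{\gamma-1}$ by \eqref{eq:assumption}. Thus \eqref{eq:gap} and the assumption on $b$ give $H(z,|v|/\rho)\leq c\,h(|v|/\rho)$.

Let $\zeta$ be a Lipschitz function on $J_{2\rho}$ that vanishes at the left endpoint and satisfies $0\leq\zeta\leq1$, $\zeta=1$ on $J_\rho$ and $0\leq\zeta'\leq(\vartheta\rho^2)^{-1}$. Then $\zeta'Y\leq\int h(|v|/\rho)\,dx$, and therefore
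\begin{equation}\label{eq:ode}
(\zeta Y)'+\nu\zeta\int_{B_\rho}f\,dx\leq c\int h\Big(\frac{|v|}{\rho}\Big)\,dx\leq c\int h(U_{2\rho})\,dx.
\end{equation}
The last step follows from $|v|/(2\rho)\leq U_{2\rho}+2^n\fint_{B_{2\rho}}U_{2\rho}\,dx$ and Jensen's inequality. Moreover, $Y\geq\rho^2\int_{B_\rho}U_\rho^2\,dx$, because the mean is the best constant approximation in $L^2(B_\rho)$. It remains to integrate \eqref{eq:ode} from the left endpoint of $J_{2\rho}$ to an arbitrary $t\in J_\rho$ and to divide by $|G_\rho|=2\vartheta\rho^2|B_\rho|$.
\end{proof}

\section{\bf Stopping time argument}\label{sec3}

Fix $Q_{2r}(z_0)\subset\Omega_T$ and set
$$
\lambda_0^2:=1+\fint_{Q_{2r}(z_0)}f\,dz,\qquad\Lambda_0:=\big(1+\|a\|_{L^\infty(\Omega_T)}\big)\lambda_0^q.
$$
For $\Lambda>0$ we define
$$
R(\Lambda):=2r\Big(\frac{\Lambda_0}{\Lambda}\Big)^\beta,\qquad\text{where }\ \beta:=\frac{2}{q(n+2)}.
$$
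Let $\Lambda\geq\Lambda_0$. For $w\in\Omega_T$, let $\lambda_w>0$ be the solution of
$$
H(w,\lambda_w)=\Lambda,
$$
and let $G_\rho(w)$ be the cylinder \eqref{eq:cylinders} with center $w$ and $\vartheta=\lambda_w^2/\Lambda$. Since $H(w,1)\leq\Lambda$, we have $\lambda_w\geq1$, and so $\lambda_w^2\leq\Lambda\leq(1+\|a\|_{L^\infty(\Omega_T)})\lambda_w^q$. Consequently,
\begin{equation}\label{eq:basic}
G_\rho(w)\subset Q_\rho(w)\qquad\text{and}\qquad\frac{\lambda_0^2}{\lambda_w^2}\leq\Big(\frac{\Lambda_0}{\Lambda}\Big)^{2/q}=\Big(\frac{R(\Lambda)}{2r}\Big)^{n+2}.
\end{equation}
We call $w$ a Lebesgue point if $\fint_{Q_\rho(w)}|f-f(w)|\,dz\to0$ as $\rho\to0$. Almost every point has this property, by the differentiation theorem for the parabolic metric.

\begin{lemma}\label{lem:stopping}
Let $\Lambda\geq\Lambda_0$ and $\kappa\geq1$. If $w$ is a Lebesgue point with $f(w)>\Lambda$ and $Q_{\kappa R(\Lambda)}(w)\subset Q_{2r}(z_0)$, then there is $\varrho_w\in(0,R(\Lambda))$ such that
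$$
\fint_{G_{\varrho_w}(w)}f\,dz=\Lambda\qquad\text{and}\qquad\fint_{G_\rho(w)}f\,dz\leq\Lambda\quad\text{for }\varrho_w\leq\rho\leq\kappa\varrho_w.
$$
\end{lemma}

\begin{proof}
For $R(\Lambda)\leq\rho\leq\kappa R(\Lambda)$, \eqref{eq:basic} gives
$$
\fint_{G_\rho(w)}f\,dz<\frac{|Q_{2r}(z_0)|}{|G_\rho(w)|}\lambda_0^2=\Big(\frac{2r}{\rho}\Big)^{n+2}\frac{\lambda_0^2}{\lambda_w^2}\,\Lambda\leq\Lambda.
$$
The average is continuous in $\rho$. It tends to $f(w)>\Lambda$ as $\rho\to0$, because $G_\rho(w)$ fills a fixed fraction of $Q_\rho(w)$. We let $\varrho_w$ be the largest radius in $(0,R(\Lambda))$ at which it equals $\Lambda$.
\end{proof}

\section{\bf A density estimate}\label{sec4}

In this section we fix $\Lambda\geq\Lambda_0$, $w$ and $\rho$, write $\lambda=\lambda_w$ and $G_\rho=G_\rho(w)$, and assume that
\begin{equation}\label{eq:stopped}
Q_{6\rho}(w)\subset\Omega_T,\qquad\fint_{G_\rho}f\,dz=\Lambda,\qquad\fint_{G_{j\rho}}f\,dz\leq\Lambda\quad\text{for }j=2,4.
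\end{equation}
We put
$$
b:=\inf_{Q_{6\rho}(w)}a,\qquad h(s):=\frac{\Lambda}{\lambda^2}s^2+s^p+bs^q.
$$
Then $a\leq b+12[a]_\alpha\rho^\alpha$ in $Q_{6\rho}(w)$, so Lemma \ref{lem:caccioppoli} applies with this $h$ at both radii $\rho$ and $2\rho$. Since $b\leq a(w)$, we have $h(\lambda)\leq2\Lambda$, and hence
\begin{equation}\label{eq:h}
h(k\lambda)\leq2\Lambda\max\{k^2,k^q\}\qquad\text{for all }k\geq0.
\end{equation}

The following comparison replaces the phase analysis.

\begin{lemma}\label{lem:compare}
There is $K=K(\data)\geq1$ such that \eqref{eq:stopped} implies
$$
\Lambda\leq KH(z,\lambda)\qquad\text{for all }z\in Q_{6\rho}(w).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:assumption}, $U_{2\rho}\leq k\lambda$ in $G_{2\rho}$, where $k:=2M\rho^{\gamma-1}/\lambda$. Lemma \ref{lem:caccioppoli}, \eqref{eq:stopped} and \eqref{eq:h} give
$$
\Lambda\leq c\,h(k\lambda)\leq c\Lambda\max\{k^2,k^q\}.
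$$
Thus $k\geq1/c$, that is, $\lambda\leq c\rho^{\gamma-1}$. Now \eqref{eq:gap} yields
\[
\Lambda=\lambda^p+a(w)\lambda^q\leq\lambda^p+b\lambda^q+12[a]_\alpha\rho^\alpha\lambda^q\leq K(\lambda^p+b\lambda^q)\leq KH(z,\lambda).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:density}
There is $\delta=\delta(\data)\in(0,1)$ such that \eqref{eq:stopped} implies
$$
|G_{2\rho}\cap\{f>\delta\Lambda\}|\geq\delta|G_{2\rho}|.
$$
\end{lemma}

\begin{proof}
Put $\psi:=|Du|/\lambda$. By Lemma \ref{lem:compare},
\begin{equation}\label{eq:pointwise}
f=H(z,\psi\lambda)\geq\frac{\Lambda}{K}\min\{\psi^2,\psi^q\}\qquad\text{in }G_{4\rho}.
\end{equation}
In particular $\psi^2\leq1+Kf/\Lambda$. Since also $h(|Du|)\leq\Lambda\psi^2+f$, \eqref{eq:stopped} gives
\begin{equation}\label{eq:upper}
\fint_{G_{j\rho}}\psi^2\,dz\leq K+1,\qquad\fint_{G_{j\rho}}h(|Du|)\,dz\leq(K+2)\Lambda\qquad\text{for }j=2,4.
\end{equation}

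Let $\omega(t):=\fint_{B_{2\rho}}U_{2\rho}(x,t)\,dx$. We apply the Cauchy-Schwarz inequality, Lemma \ref{lem:caccioppoli} at radius $2\rho$, and \eqref{eq:poincare} on each time slice, to get
$$
\frac{\Lambda}{\lambda^2}\sup_{J_{2\rho}}\omega^2\leq c\fint_{G_{4\rho}}h(U_{4\rho})\,dz\leq c\fint_{G_{4\rho}}h(|Du|)\,dz\leq c\Lambda.
$$
So $\omega\leq c\lambda$ on $J_{2\rho}$. Therefore \eqref{eq:h} and the Poincar\'e inequality in $L^1(B_{2\rho})$ show that, for almost every $t\in J_{2\rho}$,
$$
h(\omega(t))\leq c\Lambda\frac{\omega(t)}{\lambda}\leq c\Lambda\fint_{B_{2\rho}}\psi(x,t)\,dx.
$$
Next we apply Lemma \ref{lem:caccioppoli} at radius $\rho$, and \eqref{eq:ehrling} on each time slice. Together with \eqref{eq:upper} and the last estimate, this gives
$$
\Lambda=\fint_{G_\rho}f\,dz\leq c\fint_{G_{2\rho}}h(U_{2\rho})\,dz\leq c\mu\Lambda+c\,c_\mu\Lambda\fint_{G_{2\rho}}\psi\,dz.
$$
Choosing $\mu=1/(2c)$, we find $\theta=\theta(\data)\in(0,1)$ such that $\fint_{G_{2\rho}}\psi\,dz\geq2\theta$.

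Let $E:=G_{2\rho}\cap\{\psi>\theta\}$. By the Cauchy-Schwarz inequality and \eqref{eq:upper},
$$
\theta\leq\frac{1}{|G_{2\rho}|}\int_E\psi\,dz\leq\left((K+1)\frac{|E|}{|G_{2\rho}|}\right)^{1/2}.
$$
On $E$ we have $f>\theta^q\Lambda/K$ by \eqref{eq:pointwise}. The lemma follows with $\delta:=\theta^q/(K+1)$.
\end{proof}

\section{\bf Proof of the main result}\label{sec5}

Let $K$ and $\delta$ be the constants of Section \ref{sec4}, let $\kappa:=6K$, and write
$$
\Psi(\Lambda,\varrho):=\{z\in Q_\varrho(z_0)\cap Q_{2r}(z_0):f(z)>\Lambda\}.
$$

\subsection{\bf Vitali type covering argument}

\begin{lemma}\label{lem:level}
Let $\Lambda\geq\Lambda_0$ and $r_1>0$, and suppose that $r_2:=r_1+\kappa R(\Lambda)\leq2r$. Then
$$
\int_{\Psi(\Lambda,r_1)}f\,dz\leq c_*\Lambda\,|\Psi(\delta\Lambda,r_2)|,\qquad\text{where }\ c_*:=\frac{(\kappa/2)^{n+2}}{\delta}.
$$
\end{lemma}

\begin{proof}
Every Lebesgue point $w\in\Psi(\Lambda,r_1)$ satisfies $Q_{\kappa R(\Lambda)}(w)\subset Q_{r_2}(z_0)$. Lemma \ref{lem:stopping} provides a radius $\varrho_w$, and \eqref{eq:stopped} holds with $\rho=\varrho_w$. Put $\mathcal Q(w):=G_{2\varrho_w}(w)\subset Q_{r_2}(z_0)$.

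For $i=0,1,2,\dots$ in turn, select a maximal disjoint family among the cylinders $\mathcal Q(w)$ with $2^{-i-1}<\varrho_w/R(\Lambda)\leq2^{-i}$ that meet none of those selected earlier. The selected cylinders are open and disjoint, so their centers form a countable set $\mathcal W$. By maximality, for each Lebesgue point $w'=(y',\tau')\in\Psi(\Lambda,r_1)$ there is $w=(y,\tau)\in\mathcal W$ with $\mathcal Q(w')\cap\mathcal Q(w)\neq\emptyset$ and $\varrho_{w'}\leq2\varrho_w$. Hence
\begin{equation}\label{eq:near}
|y'-y|<6\varrho_w,\qquad|\tau'-\tau|<\frac{4\lambda_w^2+16\lambda_{w'}^2}{\Lambda}\,\varrho_w^2.
\end{equation}
As $\lambda_w^2,\lambda_{w'}^2\leq\Lambda$, it follows that $w'\in Q_{6\varrho_w}(w)$. Lemma \ref{lem:compare} then gives
$$
H(w',\lambda_{w'})=\Lambda\leq KH(w',\lambda_w)\leq H(w',K\lambda_w),
$$
so $\lambda_{w'}\leq K\lambda_w$. Inserting this into \eqref{eq:near}, we see that $w'\in G_{\kappa\varrho_w}(w)$.

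Thus the cylinders $G_{\kappa\varrho_w}(w)$, $w\in\mathcal W$, cover almost all of $\Psi(\Lambda,r_1)$. By Lemmas \ref{lem:stopping} and \ref{lem:density},
\begin{align*}
\int_{\Psi(\Lambda,r_1)}f\,dz&\leq\Lambda\sum_{w\in\mathcal W}|G_{\kappa\varrho_w}(w)|=\Big(\frac\kappa2\Big)^{n+2}\Lambda\sum_{w\in\mathcal W}|\mathcal Q(w)|\\
&\leq c_*\Lambda\sum_{w\in\mathcal W}|\mathcal Q(w)\cap\{f>\delta\Lambda\}|\leq c_*\Lambda\,|\Psi(\delta\Lambda,r_2)|.\qedhere
\end{align*}
\end{proof}

\subsection{\bf Proof of Theorem \ref{thm:main}}
Set
$$
P:=\frac{\kappa}{\delta^{-\beta}-1},\qquad\ell(\Lambda):=r+PR(\Lambda),\qquad\Lambda_1:=(2P+2\kappa)^{1/\beta}\Lambda_0\geq\Lambda_0.
$$
These choices ensure that $\ell(\Lambda)+\kappa R(\Lambda)=\ell(\delta\Lambda)$, and that this radius is at most $2r$ when $\Lambda\geq\Lambda_1$. For $z\in Q_{2r}(z_0)$ define
$$
g(z):=\min\Big\{f(z),\ \sup\{\Lambda>0:z\in Q_{\ell(\Lambda)}(z_0)\}\Big\}.
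$$
Then $0\leq g\leq f$, and $g=f$ in $Q_r(z_0)$. Since $\ell$ is continuous and decreasing and the cylinders are open, $\{g>\Lambda\}=\Psi(\Lambda,\ell(\Lambda))$ for all $\Lambda>0$. Lemma \ref{lem:level} with $r_1=\ell(\Lambda)$ therefore reads
\begin{equation}\label{eq:level}
\int_{\{g>\Lambda\}}f\,dz\leq c_*\Lambda\,|\{g>\delta\Lambda\}|\qquad\text{for all }\Lambda\geq\Lambda_1.
\end{equation}

Let $0<\varepsilon<\varepsilon_0:=\delta^2/(2c_*)$, and note that $\varepsilon_0<1$ depends only on $\data$. For $N>0$ put $g_N:=\min\{g,N\}$. By Fubini's theorem and \eqref{eq:level},
\begin{align*}
\int_{Q_{2r}(z_0)}fg_N^\varepsilon\,dz&=\varepsilon\int_0^N\Lambda^{\varepsilon-1}\int_{\{g>\Lambda\}}f\,dz\,d\Lambda\\
&\leq\Lambda_1^\varepsilon\int_{Q_{2r}(z_0)}f\,dz+c_*\varepsilon\int_0^N\Lambda^\varepsilon\,|\{g>\delta\Lambda\}|\,d\Lambda\\
&\leq\Lambda_1^\varepsilon\int_{Q_{2r}(z_0)}f\,dz+c_*\varepsilon\int_{Q_{2r}(z_0)}\Big(\frac{g_N}{\delta}\Big)^{1+\varepsilon}dz.
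\end{align*}
Since $g_N\leq f$ and $c_*\varepsilon\delta^{-2}\leq1/2$, the last term is at most half of the left-hand side, which is finite. We absorb it and let $N\to\infty$. Recalling that $g=f$ in $Q_r(z_0)$, we obtain
$$
\fint_{Q_r(z_0)}f^{1+\varepsilon}\,dz\leq2^{n+3}\Lambda_1^\varepsilon\fint_{Q_{2r}(z_0)}f\,dz\leq c\lambda_0^{2+\varepsilon q}=c\left(1+\fint_{Q_{2r}(z_0)}f\,dz\right)^{1+\frac{\varepsilon q}{2}}
$$
with $c=c(\data,\|a\|_{L^\infty(\Omega_T)})$. This proves Theorem \ref{thm:main}.\qed

\begin{remark}\label{rem:natural}
Theorem \ref{thm:main} remains true if the condition $u\in L^q(0,T;W^{1,q}(\Omega))$ in Definition \ref{def:solution} is weakened to $u\in L^1(0,T;W^{1,1}(\Omega))$ and $f\in L^1(\Omega_T)$. The stronger condition was used only to let $\sigma\to0$ in \eqref{eq:mollified}. That limit can also be justified by the usual double phase estimate for mollifications (compare \cite{BCM,SS}), as follows.

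For small $\sigma$, the right-hand side of \eqref{eq:mollified} equals $-2\int\cA\cdot\xi^\sigma\,dx$, where $\xi^\sigma:=[D(v^\sigma\eta^q)]_\sigma$ converges to $D(v\eta^q)$ in $L^1(G_{2\rho})$. By \eqref{eq:assumption}, the functions $v^\sigma$ are uniformly bounded and $W:=|Du_\sigma|_\sigma\leq c\sigma^{\gamma-1}$. In particular $|\xi^\sigma|\leq C+W$, where $C$ denotes a constant independent of $\sigma$. For $z=(x,t)\in G_{2\rho}$, let $b$ be the infimum of $a(\cdot,t)$ over $B_{2\sigma}(x)$. Then \eqref{eq:gap} and Jensen's inequality give
$$
H(z,W(z))\leq c\big(W(z)^p+bW(z)^q\big)\leq c\,(f_\sigma)_\sigma(z).
$$
By Young's inequality, $|\cA\cdot\xi^\sigma|\leq C(1+f+(f_\sigma)_\sigma)$, and this majorant converges in $L^1(G_{2\rho})$. Vitali's convergence theorem now yields $\cA\cdot\xi^\sigma\to\cA\cdot D(v\eta^q)$ in $L^1(G_{2\rho})$, as required.
\end{remark}

\end{document}
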